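# Integrable Media with Arbitrary Levels and Dipole Moments for the Reduced Maxwell–Bloch Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all media for which the two-component reduced Maxwell–Bloch equations have a higher polynomial conservation law. The numbers of species and levels are arbitrary, and so are the dipole matrices. Apart from a degenerate class and media in which the two polarizations decouple, the only possibility is an explicit family of mixtures of spins. We give the Lax pair and the hierarchy of conservation laws for this family.

## 1. Introduction

Pulses that last a few optical periods have no slowly varying envelope. In a dilute medium they obey the reduced Maxwell–Bloch (RMB) equations, which Eilbeck, Gibbon, Caudrey and Bullough showed to be integrable for a one-component field and two-level particles [1]. Inhomogeneous broadening of the line preserves this property [2].

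Particles without inversion symmetry may have a permanent dipole moment. The one-component RMB equations with such a moment are integrable [3], and they have an integrable broadened version [4].

For a two-component field, Lax pairs were found for circular polarization [5], for anisotropic transitions [6], and for the case where one component only shifts the levels [7]. Ustinov [8] then obtained a Lax pair for one species of two-level particles with arbitrary dipole moments. That is the work closest to ours. Related models are discussed in [9].

These results give sufficient conditions for integrability of two-level media. To our knowledge, they have not been extended to mixtures with general dipole moments, and no necessary conditions have been published for general multilevel particles. Our aims are to extend the Lax pair of [8] to mixtures and to prove that no further extension with higher polynomial conservation laws exists. We allow any finite set of levels and assume no parity selection rule. The result is the Theorem of Section 5.

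The necessity proof adapts the formal symmetry method [10, 11] and uses the symbolic representation of differential polynomials [12]. It leads to the Dolan–Grady relations [13]. Their finite-dimensional representations are known to reduce to spins [14]. We include a short proof of the version we need.

## 2. Two-component system of the Maxwell–Bloch equations

Let a plane pulse travel along the $y$ axis in an isotropic host with refractive index $n_0$. The host contains finitely many species with concentrations $N_j$ and density matrices $\hat\rho_j$. Put $\hat\rho=\bigoplus N_j\hat\rho_j$. The free Hamiltonian $\hat H_0$ and the dipole projections $\hat d_x,\hat d_z$ are arbitrary Hermitian matrices with the same block structure. In the unidirectional approximation,

$$
i\hbar\hat\rho_t=[\hat H_0-\hat d_xE_x-\hat d_zE_z,\hat\rho],\qquad
\frac{\partial E_{x,z}}{\partial y}=-\frac{2\pi}{n_0c_0}\frac{\partial}{\partial t}\operatorname{Tr}(\hat\rho\,\hat d_{x,z}),
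$$

where $t$ is the retarded time and $c_0$ is the speed of light. For one two-level species this is the system of [8].

Set $E=(E_1,E_2)=(u,v)=(E_x,E_z)$ and

$$
h=-\frac{i\hat H_0}{\hbar},\quad a=a_1=\frac{i\hat d_x}{\hbar},\quad b=a_2=\frac{i\hat d_z}{\hbar},\quad \rho=\frac{2\pi i\hbar}{n_0c_0}\hat\rho .
$$

We use the invariant inner product $\langle\xi,\eta\rangle=-\operatorname{Tr}\xi\eta$, extended bilinearly to complex elements.

The Lie algebra generated by $h,a,b$ is the sum of its centre and of simple compact ideals. The centre does not affect the field. Neither does an ideal orthogonal to $\rho$. We discard these, call the remaining semisimple algebra $\mathfrak g$, and replace $h,a,b,\rho$ by their projections on $\mathfrak g$. The equations become

$$
\rho_t=[H,\rho],\qquad E_y=-d^T\rho_t,\qquad H=h+dE. \tag{1}
$$

Here $d\xi=\xi_1a+\xi_2b$ and $(d^T\rho)_i=\langle a_i,\rho\rangle$. The preparation of the medium fixes an adjoint orbit $\mathcal O$ on which $\rho$ moves, and $\mathcal O$ spans $\mathfrak g$. Throughout,

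$$c=[a,b],\qquad e=a+ib,\qquad q=u+iv .$$

A *polynomial* means a polynomial in $u,v$ and their $t$-derivatives. Its *order* is that of the highest derivative present. Let $\partial$ and $\partial_y$ be the total derivatives in $t$ and $y$ by virtue of (1).

A *conservation law* is an identity $\partial_y\sigma=\partial\phi$, where $\sigma$ is a real polynomial and $\phi$ is a polynomial with coefficients smooth on $\mathcal O$. Its order $n$ is the order of $X=\delta\sigma/\delta E$. It is *higher* if $n\ge1$, that is, if $\sigma$ is not a function of $u,v$ plus a total derivative.

Rotations and constant shifts of $E$ preserve the form of (1). Up to these changes we define three classes of media. Below $J_1,J_2,J_3$ is a basis of $su(2)$ with $[J_1,J_2]=J_3$ and cyclically.

**Class I.** The algebra $\mathfrak g$ is a sum of copies of $su(2)$, and

$$
H=\bigoplus_j\Big(\alpha_juJ_1+\beta_jvJ_2+\frac{\alpha_j\beta_j}{\kappa}J_3\Big),\qquad \beta_j^2-\alpha_j^2=\gamma . \tag{2}
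$$

Here $\alpha_j,\beta_j>0$, the $\alpha_j$ are distinct, and the real constants $\kappa\ne0$ and $\gamma$ are independent of $j$.

**Class II.** The polarizations decouple: $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ with $a\in\mathfrak g_1$ and $b\in\mathfrak g_2$. The algebra $\mathfrak g_1$ is a sum of copies of $su(2)$, and the part of $H$ in it is

$$
\bigoplus_j(\alpha uJ_1+\omega_jJ_3) \tag{3}
$$

with $\alpha>0$ and distinct $\omega_j>0$. The part in $\mathfrak g_2$ is arbitrary.

**Class 0 (degenerate media).** The elements $h,a,b$ are linearly dependent.

## 3. Lax pair

Consider class I, and let $U_j,V_j,W_j$ be the inner products of $\rho$ with $J_1,J_2,J_3$ in the $j$th summand. System (1) reads

$$
\begin{gathered}
U_{j,t}=\beta_j\Big(vW_j-\frac{\alpha_j}{\kappa}V_j\Big),\quad
V_{j,t}=\alpha_j\Big(\frac{\beta_j}{\kappa}U_j-uW_j\Big),\quad
W_{j,t}=\alpha_juV_j-\beta_jvU_j,\\
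u_y=-\sum_j\alpha_jU_{j,t},\qquad v_y=-\sum_j\beta_jV_{j,t}.
\end{gathered} \tag{4}
$$

Put $\alpha=\lambda-\gamma/(4\lambda)$ and $\beta=\lambda+\gamma/(4\lambda)$, so that $\beta^2-\alpha^2=\gamma$. Take the linear system $\psi_t=\mathcal L\psi$, $\psi_y=\mathcal A\psi$ with

$$
\begin{aligned}
\mathcal L&=\alpha uJ_1+\beta vJ_2+\frac{\alpha\beta}{\kappa}J_3,\\
\mathcal A&=\sum_j\frac{\alpha_j\beta_j}{\alpha^2-\alpha_j^2}\big(\alpha\beta_jU_jJ_1+\alpha_j\beta V_jJ_2+\alpha\beta W_jJ_3\big).
\end{aligned} \tag{5}
$$

Its compatibility condition is $\mathcal L_y-\mathcal A_t+[\mathcal L,\mathcal A]=0$. The residue at $(\alpha,\beta)=(\alpha_j,\beta_j)$ is the Bloch equation of the $j$th species. When that equation holds, the $j$th term of $-\mathcal A_t+[\mathcal L,\mathcal A]$ equals

$$
\frac{\alpha_j\beta_j}{\alpha^2-\alpha_j^2}\Big(\frac{\alpha(\beta^2-\beta_j^2)}{\beta_j}U_{j,t}J_1+\frac{\beta(\alpha^2-\alpha_j^2)}{\alpha_j}V_{j,t}J_2\Big)
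=\alpha\alpha_jU_{j,t}J_1+\beta\beta_jV_{j,t}J_2 .
$$

What remains is the last line of (4). Thus **(5) is a Lax pair for every medium of class I**. The same calculation applies to a continuous distribution of $\alpha_j$, with the sums replaced by integrals.

We obtain conservation laws by the usual Riccati expansion [15]. Represent $J_k$ by $-i/2$ times the Pauli matrices. The equation

$$\Gamma_t=\mathcal L_{21}-2\mathcal L_{11}\Gamma-\mathcal L_{12}\Gamma^2$$

has a formal solution $\Gamma=\sum_{k\ge0}\Gamma_k\lambda^{-2k-1}$ with polynomial coefficients, determined recursively. The linear part of $\Gamma_k$ is $\frac\kappa2(-i\kappa\partial)^kq$ plus lower derivatives.

By compatibility, the defect $\Delta=\Gamma_y-\mathcal A_{21}+2\mathcal A_{11}\Gamma+\mathcal A_{12}\Gamma^2$ satisfies

$$\Delta_t=-2(\mathcal L_{11}+\mathcal L_{12}\Gamma)\Delta .$$

The leading power of $\lambda$ forces $\Delta=0$. Hence $\partial_y(\mathcal L_{12}\Gamma)=\partial(\mathcal A_{11}+\mathcal A_{12}\Gamma)$, and the densities

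$$\sigma_k=\operatorname{Re}\big(\bar q\,\Gamma_k-\tfrac{\gamma}{4}q\,\Gamma_{k-1}\big),\qquad k\ge1,$$

are conserved. Their quadratic parts show that $\sigma_k$ gives a law of order at least $k$.

In class II the $u$-subsystem is the known broadened model [1, 2, 4]. Its Lax pair is

$$
\mathcal L=\alpha uJ_1+\lambda J_3,\qquad
\mathcal A=\sum_j\frac{\alpha^2\omega_j}{\lambda^2-\omega_j^2}(\omega_jU_jJ_1+\lambda V_jJ_2+\lambda W_jJ_3),
$$

with $\alpha$ now the constant in (3). The expansion of $\Gamma$ in powers of $1/\lambda$ gives densities with quadratic parts $u\,\partial^{2k}u$ for all $k$.

In class 0, a rotation or a shift makes $b=0$ or $h=0$. Then $I=v$ or $I=u^2+v^2$ satisfies $\partial_yI=0$, and every $(\partial^kI)^2$ is conserved.

So all three classes have conservation laws of arbitrarily high order.

## 4. Conditions of integrability

From now on we assume that $h,a,b$ are linearly independent and that (1) has a conservation law of order $n\ge1$. An element commuting with $h,a,b$ is zero. This gives the following fact.

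**(N)** If $c=0$, then $[h,a]$ and $[h,b]$ are linearly independent. If $c\ne0$, they are not both multiples of $c$.

Indeed, otherwise a nontrivial combination of $h,a,b$ would commute with all three.

### 4.1. General identities

Put $\nabla=\partial-\operatorname{ad}H$, so that $\partial\langle Y,\rho\rangle=\langle\nabla Y,\rho\rangle$. For a polynomial $f$ write $\partial_yf=\langle\mathcal Yf,\rho\rangle$. The $\mathfrak g$-valued derivation $\mathcal Y$ is determined by

$$\mathcal YE_i=[H,a_i],\qquad \mathcal Y\partial=\nabla\mathcal Y .$$

Identities linear in $\rho$ extend from $\mathcal O$ to all of $\mathfrak g$.

**Lemma 1.** *If $\mathcal Yf=0$, then $f$ is constant.*

*Proof.* By (N), the elements $[H,a]=[h,a]-vc$ and $[H,b]=[h,b]+uc$ are independent at some constant field $E^0$. Let $H^0=H(E^0)$ and $K=\operatorname{ad}H^0$.

Perturb the stationary state $E=E^0$, $\rho=H^0$ by $\delta E=\sum_{j=1}^p\eta_je^{z_jt}$ with $z_j>0$. To first order, (1) gives

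$$E_y=\sum_j\chi(z_j)\eta_je^{z_jt},\qquad \chi(z)=z\,d^TK(z-K)^{-1}d .$$

Put $\zeta=(z-K)^{-1}d\eta$. Since $K$ is skew, $\eta\cdot\chi(z)\eta=-z|K\zeta|^2$. This is negative for $\eta\ne0$, because $Kd\eta\ne0$.

Suppose $f$ is not constant. Let $p\ge1$ be the lowest degree in the expansion of $f-f(E^0)$ about $E^0$. The part of degree $p$ is determined by its symbol $\hat f(z_1,\dots,z_p)$, a multilinear form in $\eta_1,\dots,\eta_p$ that is polynomial in the $z_j$. The multilinear terms of $\partial_yf=0$ give

$$\sum_j\hat f(\eta_1,\dots,\chi(z_j)\eta_j,\dots,\eta_p)=0 .$$

The sum of the $\chi(z_j)$, acting on the respective factors of $(\mathbb R^2)^{\otimes p}$, has negative definite symmetric part. It is therefore invertible. So $\hat f=0$ for all positive $z_j$, a contradiction. ∎

Orthogonal projection of $L^2(\mathcal O)$ onto the linear functions commutes with the adjoint action, and hence with $\partial$. We may therefore take the flux $\phi$ linear in $\rho$. Integration by parts gives $X\cdot E_y=\partial\langle G,\rho\rangle$ for a $\mathfrak g$-valued polynomial $G$. With $F=G+dX$, this means

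$$
\nabla G=[H,dX],\qquad \nabla F=d\,\partial X . \tag{6}
$$

Let $S=X_*$ be the linearization of $X$. It is a self-adjoint differential operator of order $n$. Vary the identity

$$\int_0^1X\cdot E_y\,dt=\langle G,\rho\rangle\big|_0^1$$

by a perturbation $\eta$ of $E$ supported in $(0,1)$, keeping $\rho(0)$ fixed. Then $\nabla\delta\rho=[d\eta,\rho]$, and (6) gives

$$-\int_0^1\langle dX,\partial\,\delta\rho\rangle\,dt=\langle G,\delta\rho\rangle\big|_{t=1}-\int_0^1\langle F,[d\eta,\rho]\rangle\,dt .$$

The boundary terms cancel. Since $SE_y=\partial_yX$, we obtain

$$\partial_yX=d^T[\rho,F]. \tag{7}$$

We now linearize in the algebra of formal pseudodifferential operators, putting $\rho_*=-\nabla^{-1}\operatorname{ad}\rho\;d$. This rule is compatible with $\partial$. For every polynomial $f$,

$$
(\partial_yf)_*=\partial_y(f_*)+f_*\ell,\qquad \ell=\partial M,\quad M=d^T\nabla^{-1}\operatorname{ad}\rho\;d . \tag{8}
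$$

Writing $\partial=\nabla+\operatorname{ad}H$, we find $\ell=\ell_0+\ell_1\partial^{-1}+\ell_2\partial^{-2}+\cdots$ with

$$(\ell_0)_{ij}=\langle[a_j,a_i],\rho\rangle,\qquad(\ell_1)_{ij}=\langle[a_j,[a_i,H]],\rho\rangle .$$

Put $L=\partial S$. By (6), $F_*=\nabla^{-1}(dL-\operatorname{ad}F\;d)$. Since $\nabla$ commutes with $\operatorname{ad}\rho$, the linearization of (7) is

$$\partial_yS+S\ell=ML+O(\partial^{-1}).$$

Multiplying by $\partial$ on the left shows that $\partial_yL-[\ell,L]$ has order at most zero.

Write $L=A\partial^\nu+B\partial^{\nu-1}+C\partial^{\nu-2}+\cdots$, where $\nu=n+1$, $A\neq0$ and $A^T=(-1)^nA$. The leading coefficient gives $A_y=[\ell_0,A]$. The matrix $\ell_0$ is skew, so the sum of the squares of the entries of $A$ is annihilated by $\partial_y$. By Lemma 1 this sum is constant, and so the real polynomial matrix $A$ is constant. The three leading coefficients now give

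$$0=[\ell_0,A], \tag{9}$$

$$B_y=[\ell_0,B]+[\ell_1,A]-\nu A\,\partial\ell_0, \tag{10}$$

$$C_y=[\ell_0,C]+[\ell_1,B]+[\ell_2,A]-\nu A\,\partial\ell_1-\tbinom{\nu}{2}A\,\partial^2\ell_0-(\nu-1)B\,\partial\ell_0 . \tag{11}$$

Equation (11) is available when $n\ge2$.

We also need an algebraic fact.

**Lemma 2.** *Let $a,b$ generate a compact semisimple algebra, and suppose $[e,[e,c]]=\gamma c$ with $\gamma$ real. Then the algebra is a sum of copies of $su(2)$, with $a=\bigoplus\alpha_jJ_1$ and $b=\bigoplus\beta_jJ_2$. Here $\alpha_j,\beta_j>0$, the $\alpha_j$ are distinct, and $\beta_j^2-\alpha_j^2=\gamma$.*

*Proof.* Put $p=[b,c]$. The Jacobi identity gives $[a,[b,c]]=[b,[a,c]]$. So the imaginary and real parts of the hypothesis read

$$[a,p]=0,\qquad[p,b]=\big(\gamma\operatorname{ad}a-(\operatorname{ad}a)^3\big)b .$$

Decompose $b=\sum b_\mu$ with $[a,b_\mu]=i\mu b_\mu$. Then $[p,b_\mu]=i(\gamma\mu+\mu^3)b_\mu$, and

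$$p=i\sum_{\mu<\mu'}(\mu'-\mu)[b_\mu,b_{\mu'}].$$

On $[b_\mu,b_{\mu'}]$, the operators $\operatorname{ad}a$ and $\operatorname{ad}p$ have eigenvalues

$$i(\mu+\mu'),\qquad i(\mu+\mu')\big(\gamma+(\mu+\mu')^2-3\mu\mu'\big).$$

When $\mu+\mu'\ne0$, these determine the pair $\{\mu,\mu'\}$. Since $[a,p]=0$, every such bracket vanishes. In particular $b_0$ is central, so $b_0=0$.

It follows that $p=\sum_{\mu>0}p_\mu$ with $p_\mu=-2i\mu[b_\mu,b_{-\mu}]$, and that $[p_\mu,b_\mu]=[p,b_\mu]$. The real spans of $p_\mu,\operatorname{Re}b_\mu,\operatorname{Im}b_\mu$ are therefore mutually commuting subalgebras, normalized by $a$. Their sum contains the derived algebra, which is the whole algebra.

Each nonzero span is thus an ideal of dimension at most three, so it is $su(2)$. In it, $a$ has the component $\mu J_1$, and $b$ has a nonzero component orthogonal to $J_1$. Substitution in the hypothesis gives $\beta_j^2-\alpha_j^2=\gamma$. ∎

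### 4.2. Noncommuting dipole projections

Let $c\ne0$ and $s=\langle c,\rho\rangle$. Write the action of a real $2\times2$ matrix $R$ as $q\mapsto R^+q+R^-\bar q$. Then $\ell_0$ is multiplication by $is$, and

$$\ell_1^-=\tfrac12\langle Z,\rho\rangle,\qquad Z=[e,[e,H]].$$

By (9), $A^-=0$. Rescaling $\sigma$, we may take $A=i$ for odd $n$ and $A=1$ for even $n$.

For a complex polynomial $\varphi$ put $\mathcal Y_j\varphi=\mathcal Y\varphi-ij\varphi c$.

**Lemma 3.** *(a) If $j\ne0$ and $\mathcal Y_j\varphi=0$, then $\varphi=0$. (b) If $j$ is even and $\mathcal Y_j\varphi$ contains no derivatives, then neither does $\varphi$.*

*Proof.* (a) We have $\mathcal Y|\varphi|^2=0$. By Lemma 1, $|\varphi|^2$ is constant, and hence so is the polynomial $\varphi$. Then $\varphi c=0$.

(b) Suppose $\varphi$ has order $k\ge1$. Let $\varphi_+$ and $\varphi_-$ be its partial derivatives with respect to $\partial^kq$ and $\partial^k\bar q$. Linearize $\partial_y\varphi-ijs\varphi=\langle\mathcal Y_j\varphi,\rho\rangle$ by (8). The coefficient of $\partial^k$ gives $\mathcal Y_{j\mp1}\varphi_\pm=0$. By (a), both derivatives vanish, a contradiction. ∎

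The plus part of (10) is $B^+_y=-i\nu A\,\partial s$. By Lemma 1,

$$B^+=-i\nu A(f+i\,\mathrm{const}),$$

where $f$ is a real polynomial with $\mathcal Yf=\nabla c$. By Lemma 3, $f=f(u,v)$. Thus

$$
f_u[h,a]+f_v[h,b]+(uf_v-vf_u)c=-[H,c]. \tag{12}
$$

The right side is affine in $E$. Reducing modulo $c$ and using (N), we see that some directional derivative of $f$ is affine. After a rotation it is $f_v$.

The terms of $f$ of degree at least three then form a polynomial $P(u)$. The term $-vP'(u)c$ in (12) cannot cancel, so $P=0$. The quadratic terms in (12) show that the quadratic part of $f$ is rotation invariant. So $\operatorname{grad}f=\kappa E+\xi$ with constant $\kappa$ and $\xi$.

Equation (12) now says that $c-\kappa h+d\xi$ commutes with $H$ for all $E$. This element is therefore zero. Since $c$ is nonzero and orthogonal to $a$ and $b$, we have $\kappa\ne0$. After a shift of $E$,

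$$c=\kappa h,\qquad f=\tfrac\kappa2|q|^2+\mathrm{const}. \tag{13}$$

We have $\mathcal Yq=[h,e]+iqc$ and $[e,H]=[e,h]-iqc$. Hence

$$Z=Z_0+\mathcal Y_2\big(\tfrac{i\kappa}2q^2\big),\qquad Z_0=[e,[e,h]]. \tag{14}$$

Let $\mathcal V$ be the complex span of $c$, $[h,e]$ and $[h,\bar e]$. If $\varphi$ contains no derivatives, $\mathcal Y_2\varphi$ takes values in $\mathcal V$. We show that $Z_0\in\mathcal V$.

*Odd $n$.* The minus part of (10) is $\mathcal Y_2(iB^-)=Z$. By (14),

$$\mathcal Y_2\big(iB^--\tfrac{i\kappa}2q^2\big)=Z_0 .$$

Lemma 3(b) gives $Z_0\in\mathcal V$.

*Even $n$.* The minus part of (10) is $\mathcal Y_2B^-=0$, so $B^-=0$ and $B-\bar B=-2i\nu f$. The minus part of (11) becomes

$$\mathcal Y_2(2C^-/\nu)=-(\nabla-2if)Z .$$

The relation $\mathcal Yf=\nabla c$ implies $\mathcal Y_2(\partial-2if)=(\nabla-2if)\mathcal Y_2$. Using (14), we get

$$\mathcal Y_2\Big(\frac{2C^-}\nu+(\partial-2if)\frac{i\kappa q^2}{2}\Big)=[H,Z_0]+2ifZ_0 .$$

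By Lemma 3(b), the right side takes values in $\mathcal V$. Its coefficient of $q\bar q$ is $i\kappa Z_0$, so again $Z_0\in\mathcal V$.

By invariance of the inner product and (13), both $Z_0$ and $c$ are orthogonal to $e$ and $\bar e$. Also $\langle[h,e],e\rangle=0$, while $\langle[h,\bar e],e\rangle=2i\langle h,c\rangle\ne0$. So $Z_0$ is a multiple of $c$, that is,

$$[e,[e,c]]=\gamma c . \tag{15}$$

Equation (15) and its conjugate are the Dolan–Grady relations for $e$ and $\bar e$. A rotation multiplies $e$ by a phase and fixes $c$, so we can make $\gamma$ real. By (13) and Lemma 2, **the medium is of class I**.

### 4.3. Commuting dipole projections

Let $c=0$. Decompose $h=h_0+\sum_\theta h_\theta$, where $h_0$ commutes with $a,b$ and $[d\xi,h_\theta]=i(\theta\cdot\xi)h_\theta$. We call the nonzero vectors $\theta$ with $h_\theta\ne0$ the *roots of $h$*. By (N) they span $\mathbb R^2$. Now $\ell_0=0$ and $\ell_1=\langle T,\rho\rangle$, where

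$$T_{ij}=[a_i,[a_j,h]]=-\sum_\theta\theta_i\theta_jh_\theta .$$

A product of three commuting skew operators is skew. Hence every $T_{ij}$ is orthogonal to $[h,a]$ and $[h,b]$.

**Lemma 4.** *Let $f$ be a real polynomial.*

*(a) If $\mathcal Yf$ is constant, then $f$ is an affine function of $E$.*

*(b) Let $\mathcal Yf=[H,\sum\tau_\theta h_\theta]+\mathrm{const}$ with real $\tau_\theta$. Then $f$ is a polynomial in $E$ of degree at most two. Its Hessian $Q$ satisfies $Q\theta=-\tau_\theta\theta$ for every root of $h$.*

*Proof.* Write $f_*=\xi\partial^k+\xi'\partial^{k-1}+\cdots$ with $\xi\ne0$. By (8), $\partial_y(f_*)+f_*\ell$ has order at most $-1$ in case (a), and at most $0$ in case (b).

(a) We use induction on the degree of $f$. Lemma 1 shows that $\xi$ is constant, which settles the case $k=0$. If $k\ge1$, the next coefficient gives

$$\mathcal Y(\xi'\cdot\xi)=-[d\xi,[d\xi,h]].$$

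By induction $\xi'\cdot\xi$ is affine. The right side thus lies in the span of $[h,a]$ and $[h,b]$. It is also orthogonal to this span, so it vanishes. Then $[d\xi,h]=0$, contrary to (N).

(b) The same argument, using (a), excludes $k\ge2$. It also shows that $f=\xi\cdot E_t+f^0(E)$ with $\xi$ constant, possibly zero. Then

$$\mathcal Yf=-[H,[h,d\xi]]+[h,d\operatorname{grad}f^0].$$

By (N), $\operatorname{grad}f^0$ is affine. The terms linear in $E$ along $h_\theta$ give

$$-(\theta\cdot E)(\theta\cdot\xi)-i\,\theta\cdot QE=i\tau_\theta\,\theta\cdot E .$$

The real part gives $\xi=0$, and the imaginary part gives the claim. ∎

Equation (10) reads $\mathcal YB=TA-AT$. By Lemma 4(a) and the orthogonality just noted, both sides vanish. So $B$ is constant, and $A$ commutes with $\theta\theta^T$ for every root. A nonzero skew matrix cannot do so. Hence $A$ is symmetric, $n$ is even, and (11) is available.

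We claim that the roots lie on two perpendicular lines. If $A$ is not scalar, this holds because they are eigenvectors of $A$. If $A$ is scalar, (11) gives

$$\mathcal YC_{ij}=\nu A_{11}[H,T_{ij}]+\mathrm{const}.$$

By Lemma 4(b), each root is an eigenvector of the symmetric Hessian of $C_{ij}$, with eigenvalue $\nu A_{11}\theta_i\theta_j$. Two roots that are not orthogonal therefore agree up to sign. This proves the claim.

Rotate so that the two lines are the axes and $A_{11}\ne0$. Then $A$ and $T$ are diagonal. For $f=C_{11}/(\nu A_{11})$, the $(1,1)$ entry of (11) is

$$\mathcal Yf=[H,T_{11}].$$

By Lemma 4(b), the only roots on the first axis are $\pm(\alpha,0)$ with $\alpha^2=Q_{11}$. Let $h'$ be the sum of the two corresponding components of $h$. At $E=0$ we obtain

$$[h,\alpha^2h'+\xi_1a+\xi_2b]=0,\qquad\xi=\operatorname{grad}f(0).$$

The elements $[h,h']=[h-h',h']$ and $[h,a]$ lie in the image of $\operatorname{ad}a$. The nonzero element $[h,b]$ lies in its kernel. Thus $\xi_2=0$, and a shift of $u$ gives $[h,h']=0$.

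Now $a$ and $h'$ commute with $b$ and $h-h'$. So $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$, where $\mathfrak g_1$ is generated by $a,h'$ and $\mathfrak g_2$ by $b,h-h'$.

### 4.4. The decoupled component

It remains to identify $\mathfrak g_1$. Project (6) on $\mathfrak g_1$ and put $v\equiv0$. Rescale $u$ and $a$ so that $\alpha=1$, and write $h$ for $h'$. Then $h=h_++h_-$ with $[a,h_\pm]=\pm ih_\pm$, and

$$\partial G-u[a,G]-[h,G]=X[h,a]. \tag{16}$$

Here $X$ is a scalar variational derivative. It still has order $n\ge2$, because $A_{11}\neq0$. We prove that

$$\Sigma:=[h_+,[h_+,[h_+,h_-]]]=0 .$$

Give $\partial^ku$ the weight $k+1$, and let superscripts denote components of fixed weight. Let $G_j$ be the component of $G$ on which $\operatorname{ad}a=ij$. Equation (16) splits into

$$(\partial-iju)G_j^{k-1}=[h_+,G_{j-1}^k]+[h_-,G_{j+1}^k]+X^k[h,a]_j .$$

The operator $\partial-iju$ is injective on polynomials, except on constants when $j=0$.

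Let $r\ge3$ be the top weight of $X$. Then $G^k=0$ for $k\ge r$. The equations with $k=r,r-1,r-2,r-3$ give the following, in turn.

1. $G^{r-1}=gh_++\bar gh_-$, where $(\partial-iu)g=-iX^r$.
2. $G_0^{r-2}=-2iw[h_+,h_-]$ with a real polynomial $w$ such that $\partial w=\operatorname{Im}g$. Also $G_j^{r-2}=0$ for $|j|\ge2$. Here $[h_+,h_-]\neq0$, since its inner product with $a$ is $i\langle h_+,h_-\rangle\ne0$.
3. $(\partial-iu)[h_+,G_1^{r-3}]=-2iw\Sigma$, and $G_3^{r-3}=0$.
4. $(\partial-2iu)G_2^{r-4}=[h_+,G_1^{r-3}]$, with $G^{-1}=0$.

If $\Sigma\ne0$, there is therefore a scalar polynomial $\varphi$ of weight $r-4$ such that

$$(\partial-iu)(\partial-2iu)\varphi=w . \tag{17}$$

We first show that $w$ has a linear term. Put $g_1=\operatorname{Re}g$. Items 1 and 2 give

$$\partial g_1=-u\,\partial w,\qquad X^r=ug_1-\partial^2w .$$

In particular $w\ne0$. Let $w_p$ be its part of lowest degree $p\geq1$. The part of $X^r$ of lowest degree is $-\partial^2w_p$, and it is a variational derivative. Its symbol $\hat X(z_1,\dots,z_p)$ is thus symmetric in $z_0,\dots,z_p$ on the hyperplane $z_0+\dots+z_p=0$.

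The symbol of $\partial w_p$ is $\hat X/z_0$. Since $u\,\partial w_p$ is a total derivative, symmetrization gives $\hat X\sum_{j=0}^pz_j^{-1}=0$ on this hyperplane. This forces $p=1$. Up to a real factor, $w_1=\partial^mu$ with $m=r-3$, and the symmetry of $\hat X$ makes $m$ even.

If $m=0$, then $\varphi=0$ and (17) is impossible. If $m\ge2$, the linear part of $\varphi$ is $\partial^{m-2}u$. As $w$ is real, the imaginary quadratic part of (17) shows that

$$2\partial(u\,\partial^{m-2}u)+u\,\partial^{m-1}u$$

is a second total derivative. Its symbol is proportional to

$$2(z_1+z_2)(z_1^{m-2}+z_2^{m-2})+z_1^{m-1}+z_2^{m-1},$$

which must then be divisible by $(z_1+z_2)^2$. But the $z_1$-derivative of this expression at $(1,-1)$ is $m+3\ne0$. This contradiction proves $\Sigma=0$.

Put $\tilde h=-[a,h]$, so that $h+i\tilde h=2h_+$. The subalgebra generated by $h,\tilde h$ is normalized by $a$. It therefore contains $[\mathfrak g_1,\mathfrak g_1]=\mathfrak g_1$.

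Since $\Sigma=0$, Lemma 2 applies to the pair $h,\tilde h$ with $\gamma=0$. It gives $h=\bigoplus\omega_jJ_1$ and $\tilde h=\bigoplus\omega_jJ_2$. The relations $[a,h]=-\tilde h$ and $[a,\tilde h]=h$ then give $a=-\bigoplus J_3$. A change of bases yields (3), so **the medium is of class II**.

## 5. Integrable media

Sections 3 and 4 together prove the following.

**Theorem.** *System (1) has a higher conservation law if and only if the medium belongs to class I, II or 0. It then has conservation laws of arbitrarily high order.*

*In particular, let $h,a,b$ be linearly independent and $[a,b]\ne0$. A higher conservation law exists if and only if*

$$[a,b]=\kappa(h+u_*a+v_*b),\qquad\big[a+ib,[a+ib,[a,b]]\big]=\gamma[a,b] \tag{18}$$

*for some real $\kappa,u_*,v_*$ and some complex $\gamma$. In that case, after a shift and a rotation of the field, the system has the Lax pair (5).*

In the following examples we assume that no simple ideal was discarded in Section 2.

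**Two-level species.** In the notation of [8], a species has $\hat H_0=\operatorname{diag}(0,\hbar\omega_0)$ and

$$\hat d_x=\begin{pmatrix}D_x&d_1\\d_1&0\end{pmatrix},\qquad
\hat d_z=\begin{pmatrix}D_z&\delta+id_2\\\delta-id_2&0\end{pmatrix}.$$

Identify $su(2)$ with $\mathbb R^3$ and the bracket with the vector product. Then

$$h=(0,0,\omega_0),\qquad\hbar a=(-2d_1,0,D_x),\qquad\hbar b=(-2\delta,-2d_2,D_z).$$

A single species with $\omega_0d_1d_2=0$ is of class 0. Otherwise (18) holds with

$$\kappa=\frac{\delta_1}{2\hbar^2},\qquad\gamma=\frac{2\bar\delta_2}{\hbar^2},\qquad u_*+iv_*=-\frac{\delta_3}{\delta_1},$$

where

$$
\begin{aligned}
\delta_1&=\frac{2}{\omega_0d_1d_2}\big[(4d_1^2+D_x^2)d_2^2+(d_1D_z-\delta D_x)^2\big],\\
\delta_2&=2d_2^2+2(\delta+id_1)^2+\tfrac12(D_z+iD_x)^2,\\
\delta_3&=\frac{2\hbar}{d_1d_2}\big[d_2^2D_x+(\delta-id_1)(\delta D_x-d_1D_z)\big].
\end{aligned}
$$

These are the constants that appear in the Lax pair of [8], and we recover the integrability proved there.

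For a mixture, (18) must hold in every block with the same constants. Hence *a mixture of species with $\omega_0d_1d_2\ne0$ has a higher conservation law if and only if $\delta_1,\delta_2,\delta_3$ are the same for all species.* This leaves one free parameter per species, namely $\alpha_j$ in (2).

Since $\delta_1$ is proportional to $1/\omega_0$, two such species with the same dipole matrices and different frequencies have no higher conservation law. Ordinary inhomogeneous broadening thus destroys the hierarchy, in contrast to the model of [1, 2].

**Multilevel particles.** Take one species with a prime number $N$ of levels. Suppose that $\hat H_0,\hat d_x,\hat d_z$ act irreducibly and are linearly independent modulo the identity. An irreducible representation of a sum of simple algebras is a tensor product, so $\mathfrak g$ is simple. This excludes class II.

A higher conservation law therefore exists exactly when the three matrices are, modulo the identity, components of a spin $(N-1)/2$. The levels are then equidistant. In particular, such a three-level particle with unequally spaced levels has no higher conservation law, whatever its dipole moments.

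**One-component pulses.** Given a one-component medium with $\mathfrak g\ne0$, couple one copy of it to $u$ and another to $v$. A higher conservation law of the first copy has $A=\operatorname{diag}(A_{11},0)$, so Sections 4.3 and 4.4 apply without rotation. Up to a shift of the field, the known model (3) is therefore the only one-component RMB system with a higher conservation law.

## 6. Conclusion

We have found all media with finitely many levels for which the two-component RMB equations have a higher conservation law with density polynomial in the field and its time derivatives. For nondegenerate media with noncommuting dipole projections, the criterion is the pair of relations (18). Its solutions are the mixtures of spins (2), which have the Lax pair (5) and include the medium of [8] as the case of a single spin 1/2. Nonpolynomial densities and birefringent hosts are outside the scope of the theorem.

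## References

1. J. C. Eilbeck, J. D. Gibbon, P. J. Caudrey and R. K. Bullough, *J. Phys. A* **6**, 1337 (1973).
2. A. I. Maimistov, *Sov. J. Quantum Electron.* **13**, 198 (1983).
3. M. Agrotis, N. M. Ercolani, S. A. Glasgow and J. V. Moloney, *Physica D* **138**, 134 (2000).
4. M. A. Agrotis, *SIGMA* **2**, 075 (2006), and references therein.
5. A. A. Zabolotskii, *Pis'ma Zh. Eksp. Teor. Fiz.* **77**, 558 (2003).
6. H. Steudel, A. A. Zabolotskii and R. Meinel, *Phys. Rev. E* **72**, 056608 (2005).
7. A. A. Zabolotskii, *JETP* **96**, 1089 (2003); N. V. Bakhar and N. V. Ustinov, *Proc. SPIE* **6181**, 61810Q (2006).
8. N. V. Ustinov, "Optical solitons in an anisotropic medium with arbitrary dipole moments," arXiv:0705.2833 (2007).
9. A. A. Zabolotskii, *Eur. Phys. J. Special Topics* **173**, 193 (2009); *Zh. Eksp. Teor. Fiz.* **156**, 890 (2019).
10. A. V. Zhiber and A. B. Shabat, *Sov. Phys. Dokl.* **24**, 607 (1979).
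11. A. V. Mikhailov, A. B. Shabat and R. I. Yamilov, *Russian Math. Surveys* **42**(4), 1 (1987).
12. I. M. Gel'fand and L. A. Dikii, *Russian Math. Surveys* **30**(5), 77 (1975).
13. L. Dolan and M. Grady, *Phys. Rev. D* **25**, 1587 (1982).
14. B. Davies, *J. Phys. A* **23**, 2245 (1990); E. Date and S.-S. Roan, *J. Phys. A* **33**, 3275 (2000).
15. M. Wadati, H. Sanuki and K. Konno, *Prog. Theor. Phys.* **53**, 419 (1975).
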